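\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\legs}{\operatorname{legs}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
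\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\title[Clustering without an area law]{Exponential Clustering without an Area Law\\ in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brand\~ao and Horodecki proved that a pure state of qubits on a ring, whose correlations decay at a fixed exponential rate beyond a distance $l_0$, has entanglement entropy $O(l_0)$. They asked whether a similar statement holds in higher dimensions. We construct pure states of qubits on the $L\times L$ lattice with correlation length one and $l_0=O(\log L)$ which obey a volume law. Thus exponential decay of correlations between arbitrary regions, with any positive power of the volume as prefactor, does not imply an area law in two dimensions. We also construct a pure state on $\bbZ^2$ in which the correlations of each finite set $X$ decay exponentially beyond distance $|X|^{o(1)}$, while arbitrarily large squares of side $R$ have entropy $R^{2-o(1)}$. The case where $l_0$ is an absolute constant is not decided here.
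\end{abstract}

\maketitle

\section{Introduction}

In a pure state of a quantum lattice system, the entropy of a region can be as large as its volume. For many states of physical interest it is bounded by a multiple of the boundary, and one then speaks of an area law. The usual explanation is that correlations have a finite range, so that only sites near the boundary should contribute. Quantum data hiding \cite{DLT02} shows that this is not a proof, since two systems can share a great deal of entanglement while product observables see almost no correlation.

We use the formulation of Brand\~ao and Horodecki \cite{BH13,BH15}. For a state $\omega$ and disjoint sets of sites $X$ and $Y$, put
\[
 \Cor(X:Y)=\sup|\omega(M\otimes M')-\omega(M)\omega(M')|,
\]
where $M$ and $M'$ are contractions supported on $X$ and $Y$. The state has \emph{$(\xi,l_0)$-exponential decay of correlations} if $\Cor(X:Y)\le 2^{-\dist(X,Y)/\xi}$ whenever $\dist(X,Y)\ge l_0$. For such a pure state of qubits on a sufficiently long ring, every interval $X$ satisfies
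\begin{equation}\label{eq:BH}
 S(X)\le c'\,l_0\exp(c\,\xi\log\xi)
\end{equation}
by \cite[Theorem 1 and Corollary 2]{BH15}; see also \cite{Cho18}. Directly after their theorem, Brand\~ao and Horodecki ask whether a similar statement is true in dimensions larger than one.

Positive results in higher dimensions use stronger hypotheses. Unique gapped ground states have exponentially decaying correlations \cite{HK06,NS06}, and the recent preprint \cite{OAI26} derives their two-dimensional area law from the spectral gap. Aizenman and Warzel \cite{AW24} obtain entropy bounds from a different decorrelation criterion. In the negative direction, the expander states of Hastings \cite{Has07} are highly entangled, but their correlations need not be small when $Y$ surrounds $X$ \cite{BH15,Has15}. The difficulty is to hide the entanglement from all pairs of regions at once. Our first result does this.

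\begin{introtheorem}[cf.\ Theorem \ref{thm:finite}]\label{thm:A}
Let $d\ge2$. There is a constant $C$ such that, for infinitely many $L$, some pure state of qubits on $\{1,\dots,L\}^d$ has $(1,l_0)$-exponential decay of correlations with $l_0\le C(\log L)^{2/d}$ and satisfies
\[
 S(Q)\ge\tfrac34|Q|
\]
for every cube $Q$ whose side lies between $Cl_0$ and $L/1000$.
\end{introtheorem}

The analogue of \eqref{eq:BH} is therefore false in every dimension $d\ge2$, and so is every bound $S(X)\le f(\xi,l_0)|\partial X|$ with $f$ subexponential in $l_0$. A second common definition of a finite correlation length asks that $\Cor(X:Y)\le N^ze^{-\dist(X,Y)/\xi}$ at all distances, where $N$ is the number of sites \cite{BC15}. On a ring this gives $S(X)=O(\log N)$ by \eqref{eq:BH}. The states of Theorem \ref{thm:A} satisfy it for every $z>0$, with $\xi$ depending only on $z$ and $d$, and they obey a volume law.

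The length $l_0$ in Theorem \ref{thm:A} depends on the size of the system. Our second result removes this dependence, at the price of a slow dependence on the smaller region.

\begin{introtheorem}[cf.\ Theorem \ref{thm:infinite}]\label{thm:B}
There is a pure state of qubits on $\bbZ^2$ such that, for every $\gamma>0$ and all finite sets $X$ and $Y$,
\[
 \Cor(X:Y)\le C_\gamma\,2^{\min(|X|,|Y|)^\gamma}\,2^{-\dist(X,Y)},
\]
and such that $S(Q)\ge R^{2-o(1)}$ along a sequence of squares $Q$ of side $R\to\infty$.
\end{introtheorem}

Both theorems stop short of the most restrictive version of the question. We do not decide whether an area law holds when $l_0$ depends neither on the system nor on the regions, or when the prefactor is polynomial in $\min(|X|,|Y|)$.

The states are built from Gaussian tensor networks \cite{HNQ16}. The closest earlier construction is the random MERA of Hastings \cite{Has15}, for which exponential decay of correlations was conjectured. From it we take the idea of spending a fixed amount of entropy density at each length scale. Flows were used to estimate moments of random tensor networks in \cite{FLN24}, and our treatment of transfer operators is in the spirit of \cite{Pis14,LP19}. The principle that disjoint minimal cuts hide entanglement from local operations appears in \cite{MY24}. The main new ingredient is a planar network in which the minimal cut of any set of sites changes in \emph{every} edge when the endpoints of the set move a few steps. Its geodesics pass through hubs, as in hub labelings of graphs \cite{CHKZ03}. Theorem \ref{thm:B} is obtained by turning these networks into quantum codes and concatenating them in alternating directions.

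Section \ref{sec:prelim} fixes notation and recalls the standard tools. Section \ref{sec:gaussian} bounds correlations in a Gaussian network in terms of its cuts. Section \ref{sec:planar} constructs the planar network, and Section \ref{sec:ring} studies the associated states and codes. Section \ref{sec:lattice} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Hilbert spaces are finite-dimensional, logarithms are to base two, and $\bbZ^d$ carries the $\ell^\infty$-distance. The letter $C$ denotes a constant which may change from line to line and depends at most on $d$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. For a random matrix we put $\|A\|_{L^p}=(\bbE\|A\|^p)^{1/p}$.

The reduced density matrix of a state $\omega$ on $X$ is $\omega_X$. We bound the von Neumann entropy from below by $S_\infty(X)=-\log\|\omega_X\|$. Adding a qubit to $X$, or removing one, changes $S_\infty(X)$ by at most one.

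\subsection{Correlations}

It will be useful to allow ancillas. For an operator $\zeta$ on $\calH_X\otimes\calH_Y$, let
\[
 \|\zeta\|_{X|Y}=\sup\|\Tr_{XY}(\zeta\,(M\otimes M'))\|\le\|\zeta\|_1,
\]
where $M$ and $M'$ are contractions on $\calH_X\otimes\calK$ and $\calH_Y\otimes\calK'$, and $\calK,\calK'$ are arbitrary. Put
\[
 \Cor^+(X:Y)=\|\omega_{XY}-\omega_X\otimes\omega_Y\|_{X|Y}\ge\Cor(X:Y).
\]
This quantity is monotone in $X$ and $Y$. It is also subadditive under tensor products of states, since one may replace the factors one at a time and treat the others as ancillas.

\subsection{Gaussian matrices}

Let $F$ be a matrix-valued polynomial in a real Gaussian vector $G$, and let $G'$ be an independent copy of $G$. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis86} states that
\begin{equation}\label{eq:pisier}
 \|F(G)-\bbE F(G)\|_{L^p}\le\tfrac\pi2\|DF(G)\,G'\|_{L^p}.
\end{equation}
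Let $g_\alpha$ be independent standard complex Gaussians, and let the matrices $B_\alpha$ have at most $2^{4p}$ rows and columns. The noncommutative Khintchine inequality, in the form which follows from \cite[Theorem 1.5]{Tro12}, gives
\begin{equation}\label{eq:nck}
 \Big\|\sum_\alpha g_\alpha B_\alpha\Big\|_{L^p}\le C\sqrt p\,\Big(\Big\|\sum_\alpha B_\alpha\otimes e_\alpha\Big\|+\Big\|\sum_\alpha B_\alpha\otimes e_\alpha^*\Big\|\Big).
\end{equation}
Finally, $\sum_cA_c\otimes\overline{B_c}$ can be written in two ways as a row times a column. The geometric mean of the two resulting bounds is
\begin{equation}\label{eq:cs}
 \Big\|\sum_cA_c\otimes\overline{B_c}\Big\|^4\le\Big\|\sum_cA_cA_c^*\Big\|\,\Big\|\sum_cA_c^*A_c\Big\|\,\Big\|\sum_cB_cB_c^*\Big\|\,\Big\|\sum_cB_c^*B_c\Big\|.
\end{equation}

\subsection{Lipschitz functions on graphs}\label{subsec:lip}

Consider a finite connected graph with positive integer edge lengths. A \emph{potential} is an integer-valued $1$-Lipschitz function on its vertices. An integer-valued function $\varphi$ on a set of vertices which is $1$-Lipschitz for the path metric extends to the potential $v\mapsto\min_u(\varphi(u)+\dist(u,v))$.

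If $J_+$ and $J_-$ are sets of vertices of equal size, then the maximum of $\sum_{J_+}\varphi-\sum_{J_-}\varphi$ over all potentials equals the least total distance of a matching between $J_+$ and $J_-$. This is the integral duality theorem for the transshipment problem \cite{Sch03}.

\section{Correlations in Gaussian tensor networks}\label{sec:gaussian}

A \emph{network} is a finite connected multigraph without loops, with vertex set $\calV$ and with a nonempty set of half-edges called \emph{legs}. Every edge $e$, legs included, has a positive integer weight $w(e)$. For $U\subseteq\calV$, let $\partial U$ be the set of edges with exactly one end in $U$. It consists of the set $\legs(U)$ of legs attached to $U$ and the set $\cut(U)$ of edges between $U$ and $\calV\setminus U$.

Fix an integer $\nu\ge2$, and put $\chi=2^\nu$ and $p=\nu\sum_ew(e)$. In this section we assume that $p$ exceeds a universal constant and that
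\begin{equation}\label{eq:large}
 \chi\ge p^{48}.
\end{equation}
The edge $e$ carries a Hilbert space of dimension $\chi^{w(e)}$, so a set $I$ of edges has dimension $d_I=\chi^{w(I)}\le2^p$. There are at most $p$ vertices and at most $p$ edges. Place at each vertex $v$ a tensor $G_v$, all entries being independent standard complex Gaussians. Let $T_U\in\calH_{\partial U}$ be the contraction of the tensors in $U$, scaled so that $\bbE\|T_U\|^2=1$. Then $\bbE\,T_UT_U^*$ is maximally mixed. The \emph{network state} is $T/\|T\|$, where $T=T_\calV$.

\begin{definition}
A \emph{flow} assigns to each edge a direction and an integer $0\le f(e)\le w(e)$, with conservation at every vertex. The edge is \emph{saturated} if $f(e)=w(e)$. A set $W\subseteq\calV$ is \emph{rigid} if there is a flow such that
\begin{enumerate}
 \item every edge of $\cut(W)$ is saturated and directed out of $W$, and
 \item every vertex is joined to the free end of some leg by a path of unsaturated edges.
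\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nested}
If $W$ and $W'$ are rigid and $\legs(W)\subseteq\legs(W')$, then $W\subseteq W'$.
\end{lemma}

\begin{proof}
Suppose that $\legs(Z)=\legs(W)$. The flow of $W$ has net value $w(\cut W)$ across $\cut(Z)$, so $w(\cut Z)\ge w(\cut W)$. In case of equality $\cut(Z)$ is saturated, and condition (2) gives $Z=W$. The same holds for $W'$. Now $W\cap W'$ and $W\cup W'$ have the same legs as $W$ and $W'$, respectively. Submodularity of the cut weight forces equality for both, so $W\cap W'=W$.
\end{proof}

\begin{theorem}\label{thm:gaussian}
With probability at least $1-2^{1-p}$ we have $\frac12\le\|T\|^2\le2$, and the network state has the following properties.
\begin{enumerate}
 \item If $W$ is rigid, then $S_\infty(\legs W)\ge\nu\,w(\cut W)-11$.
 \item If $t\ge1$ and $W_0\subseteq\dots\subseteq W_t$ are rigid sets with pairwise disjoint cuts, then
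 \[
  \Cor^+\big(\legs(W_0):\legs(\calV\setminus W_t)\big)\le\chi^{-t/32}.
 \]
\end{enumerate}
\end{theorem}

The proof has two steps. We first bound the marginals of the vectors $T_U$, and then show that the transfer operator between consecutive cuts is close to rank one.

Say that $I\subseteq\partial U$ is \emph{drained in $U$} if there is a flow on the edges meeting $U$, conserved in $U$, which enters $U$ at full capacity through every edge of $I$, and for which every vertex of $U$ is joined by unsaturated edges to the outer end of an edge of $\partial U\setminus I$. Let $\omega_I$ be the partial trace of $T_UT_U^*$ onto $I$. For $v\in U$ write $T_U=\sum_\alpha g_\alpha T_\alpha$, where the $g_\alpha$ are the entries of $G_v$. The vector $\sum_\alpha T_\alpha\otimes e_\alpha$ has a marginal $\omega_I^v$ on $I$, and a marginal $\widehat\omega_I^v$ on $I$ together with the index $\alpha$.

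\begin{lemma}\label{lem:moments}
If $I$ is drained in $U$ and $v\in U$, then
\[
 \|d_I\omega_I\|_{L^p}\le4,\qquad\|d_I\omega^v_I\|_{L^p}\le4,\qquad\|d_I\widehat\omega^v_I\|_{L^p}\le4\chi^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $|\pi|$ be the least number of transpositions with product $\pi\in S_p$, and let $\pi_0$ be the cycle $(1\,2\cdots p)$. Wick's formula gives
\begin{equation}\label{eq:wick}
 \bbE\Tr\omega_I^p=\sum_{\sigma\colon U\to S_p}\chi^{-\sum_ew(e)|\sigma|_e}.
\end{equation}
Here $|\sigma|_e=|\sigma_u^{-1}\sigma_{u'}|$ for an edge with ends $u$ and $u'$. The outer ends of the edges in $I$ carry $\pi_0$, and the other outer ends carry the identity. The corresponding moments of $\omega_I^v$ and $\widehat\omega_I^v$ are the parts of this sum with $\sigma_v=\id$ and $\sigma_v=\pi_0$, respectively.

The number $|\sigma|_e$ is at least the decrease of $|\sigma_u|$ along $e$. Conservation of the flow therefore gives $\sum_ef(e)|\sigma|_e\ge(p-1)w(I)$. If $F(\sigma)$ is the sum of $|\sigma|_e$ over the unsaturated edges, then the term of $\sigma$ in \eqref{eq:wick} is at most $d_I^{1-p}\chi^{-F(\sigma)}$. The unsaturated edges contain a forest which spans $U$ and is rooted at outer ends carrying the identity. Summing along this forest gives
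\begin{equation}\label{eq:count}
 \sum_\sigma\chi^{-F(\sigma)/2}\le\Big(\sum_{\pi\in S_p}\chi^{-|\pi|/2}\Big)^{|U|}=\prod_{i<p}(1+i\chi^{-1/2})^{|U|}\le\exp(p^3\chi^{-1/2})\le2.
\end{equation}
As $d_I\le2^p$, the first two bounds follow. If $\sigma_v=\pi_0$, the path from $v$ to its root shows that $F(\sigma)\ge p-1\ge p/2$. This gives an additional factor $\chi^{-p/4}$.
\end{proof}

Let $I$ and $J$ be disjoint subsets of $\partial U$. We regard $T_U$ as a family of $d_I\times d_J$ matrices $A_c$, indexed by a basis for the remaining edges of $\partial U$. The \emph{transfer operator} is
\[
 \calE=\sqrt{d_Id_J}\,\sum_cA_c\otimes\overline{A_c}.
\]
Its expectation has rank one and norm one.

\begin{lemma}\label{lem:transfer}
If both $I$ and $J$ are drained in $U$, then $\|\calE-\bbE\calE\|_{L^p}\le Cp^2\chi^{-1/8}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pisier}. The derivative is a sum of at most $2p$ terms, two for each $v\in U$. If we write $A_c=\sum_\alpha g_\alpha A_{c\alpha}$ in the entries of $G_v$, both terms have the law of
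\[
 \sqrt{d_Id_J}\,\sum_{\alpha,\beta}g_\alpha\overline{g'_\beta}\sum_cA_{c\alpha}\otimes\overline{A_{c\beta}}.
\]
Condition on the other tensors and use \eqref{eq:nck} twice. Up to a factor $Cp$, we are left with four matrices $\sqrt{d_Id_J}\sum_cA'_c\otimes\overline{A''_c}$, where each of $A'_c$ and $A''_c$ is the column $\sum_\alpha A_{c\alpha}\otimes e_\alpha$ or the row $\sum_\alpha A_{c\alpha}\otimes e_\alpha^*$. For the columns, the two norms appearing in \eqref{eq:cs} are $\|\widehat\omega^v_I\|$ and $\|\omega^v_J\|$. For the rows they are $\|\omega^v_I\|$ and $\|\widehat\omega^v_J\|$. By H\"older's inequality and Lemma \ref{lem:moments}, each of the four matrices has $L^p$-norm at most $4\chi^{-1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaussian}]
There are at most $4^p$ pairs $(U,I)$ and at most $6^p$ triples $(U,I,J)$. By Markov's inequality and \eqref{eq:large}, outside an event of probability $4^p8^{-p}+6^p(C/p)^p\le2^{1-p}$ we have
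\[
 \|d_I\omega_I\|\le32,\qquad\|\calE-\bbE\calE\|\le\chi^{-1/16}
\]
whenever the sets involved are drained. The triple $(\calV,\emptyset,\emptyset)$, with the zero flow, gives the bound on $\|T\|^2$.

If $W$ is rigid, then $I=\cut(W)$ is drained in $\calV\setminus W$. By reversing the flow, it is also drained in $W$. As a matrix, $T=\sqrt{d_I}\,T_WT_{\calV\setminus W}$ has squared operator norm at most $32^2/d_I$. This proves (1).

For (2), put $I_u=\cut(W_u)$. Since the cuts are disjoint, the boundary of $W_u\setminus W_{u-1}$ consists of $I_{u-1}$, $I_u$ and some legs. The set $I_{u-1}$ is drained there by the flow of $W_{u-1}$, because an unsaturated path cannot leave through $I_{u-1}$. Likewise $I_u$ is drained by the reversed flow of $W_u$. Let $\calE_u$ be the corresponding transfer operator, and put $\calE=\calE_1\cdots\calE_t$. The two largest singular values of $\calE_u$ are at most $2$ and $\chi^{-1/16}$, so $\|\wedge^2\calE\|\le(2\chi^{-1/16})^t$.

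Let $M$ and $M'$ be contractions on the two sets of legs, with ancillas. Regard $T_{W_0}$ as a map from $\calH_{I_0}$ to its legs, and put $\widetilde M=d_{I_0}T_{W_0}^*MT_{W_0}$, so that $\|\widetilde M\|\le32$. Let $x_M$ be the row formed by the entries of $d_{I_0}^{-1/2}\widetilde M$, which are operators on the ancilla. Then $\|x_M\|^2=\|d_{I_0}^{-1}\Tr_{I_0}\widetilde M\widetilde M^*\|\le32^2$. Define a column $y_{M'}$ in the same way from $\calV\setminus W_t$. Contracting the network gives $T^*(M\otimes M')T=x_M\calE y_{M'}$. Hence $\|T\|^4$ times the covariance of $M$ and $M'$ equals $x_M\calD y_{M'}$, where
\[
 \calD=(x_1\calE y_1)\,\calE-\calE y_1x_1\calE.
\]
For scalar vectors we have $x\calD y=(x\wedge x_1)(\wedge^2\calE)(y\wedge y_1)$, so $\|\calD\|\le32^2\|\wedge^2\calE\|$. The covariance therefore has norm at most $2^{22}(2\chi^{-1/16})^t\le\chi^{-t/32}$.
\end{proof}

\section{A planar network with moving cuts}\label{sec:planar}

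In this section we construct a network with many rigid sets whose cuts are disjoint. It is the dual of a plane graph $\calG$, so that its cuts are unions of paths in $\calG$. Fix the constants
\[
 q=32,\quad b=512,\quad\Gamma=6bq,\quad\delta=128q\Gamma,\quad\Delta=64q\delta,\quad\rho_0=4q,\quad\ell_0=17\rho_0,\quad\lambda=\ell_0+2.
\]
For a large integer $s$, put
\[
 r=qs,\qquad n=20r\Delta,\qquad\rho_k=2^{\lceil k/q\rceil}\rho_0,\qquad R_k=q\rho_k,\qquad m=4R_r=2^{s+14}.
\]
We work on the circle $\bbR/m\bbZ$. Its \emph{sites} are the $m$ intervals $[j,j+1]$ with $j\in\bbZ$. The \emph{walls} of a set of sites are the boundary points of its union.

We call $k=1,\dots,r$ \emph{bands}, and the $q$ bands with the same $\rho_k$ form a \emph{scale}. The \emph{hubs} of band $k$ are the points of $\calC_k=\frac12+2k\rho_k+2R_k\bbZ$. The \emph{core} of a hub $c$ is $[c-\rho_k,c+\rho_k]$, and $O_k$ is the union of the cores of band $k$. The cores of one scale tile the circle. For sites $x$ and integers $j$, define
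\begin{align*}
 a_0(x)&=n,& a_k(x)&=a_{k-1}(x)-\delta-\Delta|x\cap O_k|,\\
 g_k(j)&=\max\{0,\rho_k-\dist(j,\calC_k)\},& H_k(j)&=\sum_{i=1}^k\Delta\big(\rho_i/q+g_i(j)\big),
\end{align*}
and put $H_\infty=n\rho_r/8$. Write $a_k(I)$ for the sum of $a_k$ over the sites of an interval $I$. The numbers $a_k(x)$, $H_k(j)$ and $H_\infty$ are multiples of $b$. We have $0.9n\le a_k(x)\le n$ and $H_r(j)\le4\Delta\rho_r$. For $k'\le k$ and $x=[j,j+1]$, the definitions give
\begin{equation}\label{eq:slope}
 \big|(H_k-H_{k'})(j+1)-(H_k-H_{k'})(j)\big|\le a_{k'}(x)-a_k(x)-\delta(k-k').
\end{equation}

\begin{construction}\label{con:graph}
Put $u_k(j)=\dist(j,\calC_k)+\frac12\in\{1,\dots,R_k\}$. The graph $\calG$ has a vertex $\infty$, a vertex for each hub of each band, vertices $o_j$ for $j\in\bbZ/m\bbZ$, and vertices $(j,k,t)$ for $u_k(j)\le t\le2R_k$. The \emph{heights} of $o_j$, $(j,k,t)$ and $\infty$ are $0$, $H_k(j)+bt$ and $H_\infty$. There are four kinds of edges.
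\begin{enumerate}
 \item \emph{Boundary edges} $o_jo_{j+1}$ have length $n$.
 \item The \emph{vertical} over $j$ runs from $o_j$ to $\infty$ through the vertices $(j,k,t)$ in lexicographic order. The length of each edge is the increase in height, which is positive. The last edge is called a \emph{top edge}, and has length at least $H_\infty/2$.
 \item If $u_k(j)\ne u_k(j+1)$, then $(j,k,t)$ and $(j+1,k,t)$ are joined, whenever both exist, by a \emph{horizontal edge} of length $a_k([j,j+1])$.
 \item A hub $c\in\calC_k$ is joined to every vertex $(c\pm\frac12,k,t)$ by an \emph{entrance edge} of length
 \[
  K=\tfrac12a_k([c-\tfrac12,c+\tfrac12])+2bR_k+e_k,
 \]
 where $e_k\in\{1,\dots,4q\}$ and $e_k\equiv k\pmod{4q}$.
\end{enumerate}
Draw $\calG$ in a disc, with $\infty$ at the centre and the verticals as radii. The vertices of our network are the bounded faces of $\calG$. Its edges are the edges of $\calG$, weighted by length. Its legs are the boundary edges, which we identify with the sites.
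\end{construction}

The \emph{route} from $j$ in band $k$ follows the vertical from $o_j$ to $(j,k,u_k(j))$, and then follows the level $t=u_k(j)$ to the nearest hub. The whole vertical from $o_j$ to $\infty$ is also called a route. Routes from different points $j$ have no edge in common.

\begin{theorem}\label{thm:planar}
Let $X$ be a set of sites whose walls are at least $\lambda$ apart. By moving each wall at most one step we can obtain a set $X'$ with the following property. There is a rigid set $W$ with $\legs(W)=X'$ such that $\cut(W)$ consists of one route from each wall of $X'$. If $|X'|\le m/512$, then $w(\cut W)\ge0.9n|X'|$.
\end{theorem}

To prove this, we first find the best band for joining two walls. We then show that routes are shortest paths in a simplified graph, and choose a pairing of the walls which is optimal with room to spare. The flow is obtained from a potential certifying this optimality.

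\subsection{The choice of a band}

Let $I=[i,j]$ have integer ends and length $\ell\in[\ell_0,\rho_r]$. For $0\le k\le r$, put
\[
 E_k=H_k(i)+H_k(j)+a_k(I).
\]
Call $k$ \emph{competitive} if $E_k\le\min_{k'}E_{k'}+\Gamma\ell$.

\begin{lemma}\label{lem:band}
If $k$ is competitive, then $k\ge1$ and $\rho_k<\ell\le16\rho_k$. Moreover, $I$ contains a hub $c\in\calC_k$ at distance at least $\rho_k/4q$ from both of its ends.
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$. For every band $h$,
\[
 E_h-E_{h-1}=\Delta(\rho_h/q+\vartheta_h)-\delta\ell,\qquad\vartheta_h=g_h(i)+g_h(j)-|I\cap O_h|.
\]
Suppose that $\ell>16\rho$, so that there is a next scale. The increments of the remaining bands in the scale of $k$ sum to at most $3\Delta\rho$. Those of the next scale sum to at most $\Delta(6\rho-\ell)$, since its cores tile the circle. The total is less than $-\Gamma\ell$, a contradiction. Thus $\ell\le16\rho$, and in particular $k\ge1$.

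Since $E_k-E_{k-1}\le\Gamma\ell$, we get $\vartheta_k\le-\rho/q+(\Gamma+\delta)\ell/\Delta\le-\rho/2q$. The interval $I$ meets at most one core of band $k$. If it contained no hub, we would have $|I\cap O_k|=|g_k(i)-g_k(j)|$ and $\vartheta_k\ge0$. So it contains a hub, and then $\vartheta_k=2\rho-2|I\cap O_k|$. Hence $|I\cap O_k|\ge\rho+\rho/4q$, which gives the remaining claims.
\end{proof}

Call a band $k$ \emph{admissible} if the routes from $i$ and $j$ in band $k$ end at the same hub, and this hub lies in $I$. Their total length is then
\[
 D_k(I)=E_k+b(\ell+1)+4bR_k+2e_k,
\]
which is even. By Lemma \ref{lem:band}, a competitive band is admissible and satisfies
\begin{equation}\label{eq:upper}
 D_k(I)\le E_k+5bq\ell.
\end{equation}
Let $D(I)$ be the minimum of $D_k(I)$ over the admissible bands. Applying \eqref{eq:upper} to a minimizer of $E_k$, we see that every band attaining $D(I)$ is competitive.

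\begin{lemma}\label{lem:D}
For intervals with lengths in $[\ell_0,\rho_r]$ the following hold.
\begin{enumerate}
 \item $0.9n|I|\le D(I)\le1.1n|I|$.
 \item If $I'$ is $I$ with one end site removed, then $n/2\le D(I)-D(I')\le2n$.
 \item Exactly one band attains $D(I)$, and $D(I)\ne2H_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $a_k\ge0.9n$, from $E_0=n|I|$ and from \eqref{eq:upper}. By Lemma \ref{lem:band}, a best band for either of $I$ and $I'$ is admissible for the other. For such a band, \eqref{eq:slope} with $k'=0$ gives $0.8n\le D_k(I)-D_k(I')\le n+b$. This proves (2). The competitive bands lie in four consecutive scales. Their values $D_k(I)\equiv2e_k$ are therefore distinct and nonzero modulo $b$, which proves (3).
\end{proof}

\subsection{The skeleton}

The part of band $k$ on one side of a hub $c$ is a trapezoid. We write its vertices as $(u,t)$, with $1\le u\le R=R_k$ and $u\le t\le2R$. Its \emph{terminals} are $B_u=(u,u)$, $U_u=(u,2R)$ and $c$. Let $a_u$ be the length of the horizontal edges between $u$ and $u+1$, and put $\alpha(u)=a_1+\dots+a_{u-1}$.

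Suppose that some routes have been \emph{marked}. The \emph{skeleton} is obtained from $\calG$ as follows. Each trapezoid, with its entrance edges, is replaced by these edges between its terminals:
\[
\begin{array}{c|ccccc}
 \text{edge}&B_uU_u&B_uB_{u+1}&U_uU_{u+1}&U_1c&B_uc\\ \hline
 \text{length}&b(2R-u)&a_u+1&a_u-3&K-1&\alpha(u)+K
\end{array}
\]
The edges $B_uc$ are called \emph{spokes}. Each route now ends with a spoke or a top edge, and we shorten this last edge by one if the route is not marked. We also shorten all boundary edges by one.

\begin{lemma}\label{lem:skeleton}
Let $i$ and $j$ be at least $\ell_0$ apart. Some shortest path from $o_i$ to $o_j$ in the skeleton consists of two routes. Either both go to $\infty$, or $i$ and $j$ bound an interval of length at most $\rho_r/3$ and both routes are in a band admissible for it.
\end{lemma}

\begin{proof}
A path consists of vertical edges and \emph{moves}. A move in band $k\ge1$ is an edge $B_uB_{u+1}$, an edge $U_uU_{u+1}$, or a passage through a hub. A move in band $0$ is a boundary edge. Suppose that a move in band $k$ crosses the interval $P$ and changes the quantity $\text{height}-H_k$ by $z$. Inspection shows that its length is at least
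\begin{equation}\label{eq:move}
 a_k(P)-b|P|+|z|,
\end{equation}
with strict inequality if $|P|=0$. By \eqref{eq:slope}, the length of each move exceeds its change of height by at least one. The vertical is therefore a shortest path from $o_i$ to $\infty$.

It remains to consider a shortest path which avoids $\infty$. Its length is at most $2H_\infty=n\rho_r/4$, and each site it crosses costs at least $0.8n$. So $i$ and $j$ bound an interval $I=[i,j]$ of length $\ell\le\rho_r/3$, and the path crosses every site of $I$. Let $k$ be the highest band it meets. For a vertex $v$ over $y$, put $Z(v)=\max\{0,H_k(y)-\text{height}(v)\}$. By \eqref{eq:slope} and \eqref{eq:move}, a move from $v$ to $v'$ in a lower band has length at least
\begin{equation}\label{eq:lowmove}
 |Z(v)-Z(v')|+a_k(P)+(\delta-b)|P|.
\end{equation}
Let $N$ be the number of site crossings made in lower bands. Write the total variation of $Z$ along the path as $H_k(i)+H_k(j)+Z_0$, where $Z_0\ge0$. The length of the path is at least
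\[
 E_k-b\ell+\delta N+Z_0.
\]
It is also at most $D(I)\le\min_{k'}E_{k'}+5bq\ell$. Hence $k$ is competitive, and $\delta N+Z_0\le\Gamma\ell\le16\Gamma\rho_k$.

Below band $k$ we have $Z\ge\Delta\rho_k/2q>16\Gamma\rho_k$, so the path visits band $k$ only once. Let it enter over $i'$ and leave over $j'$. Then $|i-i'|+|j-j'|\le N\le\rho_k/8q$. By Lemma \ref{lem:band}, the points $i'$ and $j'$ lie in the two trapezoids of the hub $c\in I$, on the same sides as $i$ and $j$. So the path passes through $c$.

Put $u=u_k(i)$ and $u'=u_k(i')$. By \eqref{eq:lowmove}, the part from $o_i$ to $B_{u'}$ has length at least
\[
 H_k(i)+bu'+|\alpha(u)-\alpha(u')|+(\delta-b)|u-u'|.
\]
The spoke from $B_{u'}$ has length at least $\alpha(u')+K-1$. Every other path from $B_{u'}$ to $c$ within this trapezoid has length at least $\alpha(u')+K$. Indeed, either it uses a vertical edge, of length at least $bR>3R$, or it consists of edges $B_vB_{v+1}$ followed by a spoke. If $u'\ne u$, the part from $o_i$ to $c$ is thus longer than the route from $i$, because $\delta>2b+1$. If $u'=u$, it is at least as long. The same argument applies to $j$.
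\end{proof}

\subsection{Pairing the walls}

Let $J$ be a set of integer points at mutual distance at least $\ell_0$. An \emph{arc} is an interval of length at most $\rho_r/2$ with ends in $J$. A \emph{pairing} is a set of arcs without common ends, and the remaining points of $J$ are called \emph{single}. Given costs for arcs and for single points, the cost of a pairing is their sum. The \emph{standard} costs are $D(I)$ and $H_\infty$.

\begin{lemma}\label{lem:exchange}
Suppose that the costs differ from the standard ones by at most $4n$ on arcs and at most one on single points. In a pairing of least cost, any two arcs are disjoint or nested, no arc contains a single point, and every point lies in at most $r$ arcs.
\end{lemma}

\begin{proof}
Replace crossing arcs $[i,j]$ and $[i',j']$, where $i<i'<j<j'$, by $[i,i']$ and $[j,j']$. Replace an arc $[i,j]$ containing a single point $y$ by $[i,y]$. Replace nested arcs $[i',j']\subset[i,j]$ with $j'-i'>(j-i)/2$ by $[i,i']$ and $[j',j]$. By Lemma \ref{lem:D}, each replacement lowers the standard cost by at least $n\ell_0/2$, so it also lowers the given cost. None of these configurations can therefore occur. Lengths at least double along a chain of nested arcs, so a chain has at most $s\le r$ members.
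\end{proof}

Let $J_0$ be the set of walls of $X$. Choose a pairing $\mu$ of $J_0$ of least cost, where the arc $[i,j]$ costs $D([i+1,j-1])$ and a single point costs $H_\infty$. Call this cost $\Sigma$. Move both ends of each arc of $\mu$ one step inwards, and leave the single points in place. This defines $X'$ and its set of walls $J$. We identify $J$ with $J_0$, so that $\mu$ becomes a pairing of $J$ with standard cost $\Sigma$.

Mark the vertical of each single point of $\mu$, and for each arc mark its two routes in its best band. The \emph{reduced} cost of a single point is the length of its vertical in the resulting skeleton. The reduced cost of an arc is the least length, in the skeleton, of its two routes in an admissible band.

\begin{lemma}\label{lem:pairing}
Every pairing of $J$ has reduced cost at least $\Sigma$.
\end{lemma}

\begin{proof}
Among the pairings of least reduced cost, let $\mu'$ have the most arcs. Lemma \ref{lem:exchange} applies to both $\mu$ and $\mu'$. The arcs of $\mu'$ cost at most $2H_\infty$, so they have length at most $\rho_r/3$, and $\mu'$ is also a pairing of $J_0$.

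In a pairing, each wall is a left end, a right end or single. Call a wall \emph{switched} if it is the end of an arc of $\mu'$ and has a different type in $\mu$. Let $t$ be the number of switched walls. A switched wall lies at least one step outside the position it would have if we shrank the arcs of $\mu'$ in $J_0$. The other ends of arcs of $\mu'$ lie exactly at that position. By Lemma \ref{lem:D}(2) and the choice of $\mu$, the standard cost of $\mu'$ on $J$ is at least $\Sigma+tn/2$.

Call an arc or a single point of $\mu'$ \emph{new} if it does not belong to $\mu$. In both pairings the partner of a left end is found by matching brackets. Every new arc therefore contains a switched wall, so there are at most $rt$ new arcs. By Lemma \ref{lem:D}(3) and parity, an arc $I$ of $\mu$ has reduced cost exactly $D(I)$, and $D(I)\le2H_\infty-2$. Its two ends cannot both be single in $\mu'$, since we could then add it to $\mu'$. So the $\mu$-partner of a new single point is the end of a new arc, and there are at most $2rt$ new single points.

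Passing to reduced costs saves at most two on each new arc, one on each new single point, and nothing elsewhere. The reduced cost of $\mu'$ is thus at least $\Sigma+tn/2-4rt\ge\Sigma$.
\end{proof}

\subsection{Construction of the flow}

For a trapezoid and an integer $\theta$, the \emph{$\theta$-reduction} shortens the following edges by one:
\begin{itemize}
 \item the vertical edges $(u,t)(u,t+1)$ with $u+t<\theta$,
 \item the horizontal edges $(u,t)(u+1,t)$ with $u+t\ge\theta$,
 \item the entrance edges which do not lie on a marked route.
\end{itemize}

\begin{lemma}\label{lem:extension}
Let $\varphi$ be a potential on the skeleton. For each trapezoid there is $\theta\le2R$ such that $\varphi$ extends from the terminals to a potential on the $\theta$-reduction.
\end{lemma}

\begin{proof}
Define the slack of an edge as its length minus the absolute difference of $\varphi$ at its ends. Let $y_u\ge0$ and $z_t\ge0$ be the slacks of $B_uU_u$ and $B_tc$ in the skeleton. Let $u<t$. Depending on signs, $|\varphi(U_u)-\varphi(B_u)|+|\varphi(c)-\varphi(B_t)|$ is bounded by one of
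\[
 |\varphi(c)-\varphi(B_u)|+|\varphi(U_u)-\varphi(B_t)|,\qquad|\varphi(B_t)-\varphi(B_u)|+|\varphi(U_u)-\varphi(c)|.
\]
The first is at most $\alpha(t)+K+b(2R-t)$, by the spoke of $B_u$ and the path $B_tU_t\cdots U_u$. The second is at most $\alpha(t)+K+R$, which is smaller. It follows that $y_u+z_t\ge b(t-u)-1\ge2(t-u)$. The number $\theta=\max_{t\le R}(2t-z_t)$ therefore satisfies
\begin{equation}\label{eq:theta}
 \theta\le2R,\qquad y_u\ge\theta-2u,\qquad z_t\ge2t-\theta
\end{equation}
for all $u,t\le R$.

We check the Lipschitz condition along every path between terminals in the $\theta$-reduction. We may assume that $c$ is not an interior vertex of the path. The sums below run over the horizontal steps between the two ends. A path from $B_u$ to $B_{u'}$ has length at least $\sum(a_v+b-2)$. A path from $U_u$ to $U_{u'}$ has length at least $\sum(a_v-1)$, and a path from $U_u$ to $c$ has length at least $\sum(a_v-1)+K-1$. In each case the skeleton contains a path which is no longer.

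Next let $Z(u,t)$ be the reduced length of the vertical segment from $(u,t)$ to $U_u$. It changes by at most one along a horizontal edge. A path from $B_u$ to $U_{u'}$ thus has length at least $Z(B_u)+\sum(a_v-2)$. At most $\max\{0,\theta-2u\}$ edges above $B_u$ are shortened, so $|\varphi(B_u)-\varphi(U_u)|\le Z(B_u)$ by \eqref{eq:theta}. Hence $|\varphi(B_u)-\varphi(U_{u'})|\le Z(B_u)+\sum(a_v-3)$, as required.

Finally, the reduced length of the horizontal segment from $(u,t)$ to $(1,t)$ changes by at most one along a vertical edge, while such an edge has length at least $b-1$. So the shortest path from $B_t$ to $c$ follows the level $t$. At most $\max\{0,2t-\theta\}\le z_t$ of its horizontal edges are shortened, and the Lipschitz condition holds here too. The extension now exists by Section \ref{subsec:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
The marked routes are edge-disjoint and have total length $\Sigma$. Together with the boundary edges of $X'$ they form a subgraph of $\calG$ in which all degrees are even. This subgraph bounds a set $W$ of bounded faces. Thus $\legs(W)=X'$, and $\cut(W)$ is the union of the marked routes.

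Let $J_+$ and $J_-$ be the right and left ends of the intervals of $X'$. By Lemmas \ref{lem:skeleton} and \ref{lem:pairing}, every matching between them has total distance at least $\Sigma$ in the skeleton. By duality, the skeleton has a potential $\varphi$ with
\[
 \sum_{j\in J_+}\varphi(o_j)-\sum_{j\in J_-}\varphi(o_j)\ge\Sigma.
\]
Extend it to $\calG$ by Lemma \ref{lem:extension}. Across each oriented edge $vv'$ of $\calG$, send the amount $\varphi(v')-\varphi(v)$ from its right face to its left face. This is a flow on the network, and no edge which has been shortened is saturated. With the boundary oriented counterclockwise, the net amount entering through $X'$ is at least $\Sigma=w(\cut W)$. So $\cut(W)$ is saturated and directed out of $W$. In particular, no edge of a marked route has been shortened.

We claim that the unshortened edges contain no cycle of $\calG$. First omit the entrance and top edges. If a horizontal edge $(u,t)(u+1,t)$ is unshortened, then $u<t$ and $u+t<\theta\le2R$, so both vertical edges at $(u,t)$ are shortened. All boundary edges are shortened. Each component is therefore a segment of one vertical with horizontal paths hanging from it. It is a tree and contains at most one vertex $o_j$. The unshortened entrance and top edges are the last edges of the marked routes. They attach the component of $o_j$, for $j\in J$, by a single edge to a hub or to $\infty$. This creates no cycle.

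By planarity, every bounded face can be joined to the outer face without crossing a saturated edge. Hence $W$ is rigid.

Suppose finally that $|X'|\le m/512$. If $\mu$ has single points, it has at least two, and $\Sigma\ge2H_\infty=nm/512$. Otherwise its arcs cover $X'$ or the complement of $X'$, by parity, and Lemma \ref{lem:D}(1) gives $\Sigma\ge0.9n|X'|$.
\end{proof}

\section{States and codes on a ring}\label{sec:ring}

Let $s$ be large and $240\log m\le\nu\le m$. The network of Construction \ref{con:graph} has $O(m^2)$ edges, each of weight at most $nm$. Hence $m\le p\le m^5$, and \eqref{eq:large} holds. The network state lives on a ring of $m$ sites with $n\nu$ qubits each. In this section distances are measured along the ring.

\begin{proposition}\label{prop:ring}
With probability at least $1-2^{1-m}$ we have $\frac12\le\|T\|^2\le2$, and the network state has the following properties.
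\begin{enumerate}
 \item If $\dist(X,Y)\ge l\ge8\lambda$, then $\Cor^+(X:Y)\le2^{-\nu l/64\lambda}$.
 \item If $|X|\le m/1000$ and the walls of $X$ are at least $\lambda$ apart, then $S_\infty(X)\ge0.8\,n\nu|X|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume the conclusions of Theorem \ref{thm:gaussian}, and let $X$ and $Y$ be nonempty. Put $t=\lfloor(l-1)/\lambda\rfloor-2\ge l/2\lambda$. Consider the gaps of $X\cup Y$ which have $X$ at one end and $Y$ at the other. For $0\le u\le t$, place a wall in each such gap, at distance $(u+1)\lambda$ from its end in $X$. These walls bound a set $X_u\supseteq X$. Theorem \ref{thm:planar} gives sets $X\subseteq X'_0\subseteq\dots\subseteq X'_t$, all disjoint from $Y$, and rigid sets $W_u$ with $\legs(W_u)=X'_u$. The $W_u$ are nested by Lemma \ref{lem:nested}. Their cuts are pairwise disjoint, since they consist of routes from different points. Part (1) now follows from Theorem \ref{thm:gaussian}(2).

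In part (2), the set $X'$ of Theorem \ref{thm:planar} differs from $X$ in at most $2|X|/\lambda$ sites, and $S_\infty(X')\ge0.9n\nu|X'|-11$. This gives the stated bound.
\end{proof}

For Theorem \ref{thm:B} we need a whole subspace of such states. Let $V$ be an isometry encoding $\kappa$ qubits in the ring, and let $\psi$ be a unit vector in its range. For an operator $M$ on $\calH_X\otimes\calK$, write $\psi(M)=\psi^*M\psi$, which acts on $\calK$.

\begin{definition}
Let $\tau\ge1$. Two sets of sites are \emph{$\tau$-separated} if their distance is at least $l_\tau=\max\{8\lambda,768\lambda\tau/\nu\}$. A set $X$ is \emph{$\tau$-blind} if
\[
 \|V^*(M\otimes M')V-\psi(M)\otimes V^*M'V\|\le2^{-\tau}
\]
for every $Y$ which is $\tau$-separated from $X$, and all contractions $M$ on $\calH_X\otimes\calK$ and $M'$ on $\calH_Y\otimes\calK'$.
\end{definition}

\begin{proposition}\label{prop:code}
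Suppose that $\kappa$ exceeds a universal constant and that $\kappa\le m^{1/4}$. There are $V$ and $\psi$ such that $\psi$ satisfies (1) and (2) of Proposition \ref{prop:ring} and the following hold.
\begin{enumerate}
 \item If $\tau\ge\kappa$, then at least one of any two $\tau$-separated sets is $\tau$-blind.
 \item If $\tau\le\kappa$, then every set of at most $m^{1/8}$ sites is $\tau$-blind.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a face $v_0$ of $\calG$ which touches $\infty$. Take independent copies $G^{(1)},\dots,G^{(2^\kappa)}$ of its tensor. For $\phi\in\bbC^{2^\kappa}$, let $T_\phi$ be the network vector with $\sum_i\phi_iG^{(i)}$ at $v_0$, and write $T_i=T_{e_i}$. For each unit vector $\phi$, the vector $T_\phi$ has the law of $T$.

We first show that small sets carry no information about $\phi$. A cycle of $\calG$ enclosing $v_0$ either contains two top edges or winds around $\infty$. In both cases its length is at least $H_\infty=nm/1024$. Thus $w(\partial U)\ge H_\infty$ whenever $v_0\in U$. For a set $Z$ of at most $\sqrt m$ sites, let $\bar\omega_Z$ be the average of $\Tr_{Z^c}T_1T_1^*$ over $G^{(1)}$, and put $\Xi^Z_{ij}=\Tr_{Z^c}T_iT_j^*-\delta_{ij}\bar\omega_Z$. Its second moment is the part of Wick's formula for two copies in which $v_0$ carries the transposition. Counting as in \eqref{eq:count}, we get
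\[
 \bbE\|\Xi^Z_{ij}\|_2^2\le\chi^{n|Z|}\sum_{U\ni v_0}\chi^{-w(\partial U)}\le2\chi^{n|Z|-H_\infty/2}.
\]
Hence $\bbE\|\Xi^Z_{ij}\|_1\le2\chi^{n|Z|-H_\infty/4}\le2^{-8m}$. With probability at least $1-2^{-m}$,
\begin{equation}\label{eq:forget}
 \sum_{i,j}\|\Xi^Z_{ij}\|_1\le2^{-5m}\qquad\text{whenever }|Z|\le\sqrt m.
\end{equation}
Consider also the vectors $\pm f_1\pm f_2\pm f_3\pm f_4$, where each $f_h$ belongs to the standard real basis of $\bbC^{2^\kappa}$. There are at most $2^{4\kappa+8}$ of them. Fix a realization in which \eqref{eq:forget} holds and Proposition \ref{prop:ring} applies to the normalization of each nonzero such vector.

Put $\psi=T_1/\|T_1\|$. By \eqref{eq:forget} with $Z=\emptyset$, the map $\phi\mapsto T_\phi/\|T_1\|$ is within $C2^{-5m}$ of an isometry $V$ with the same range. Let $\omega^\phi$ be the state given by $V\phi$.

Let $X$ and $Y$ be $\tau$-separated. The difference between the marginal of $T_\phi/\|T_\phi\|$ on $XY$ and the product of its marginals, multiplied by $\|T_\phi\|^4$, is a real homogeneous polynomial of degree four in $\phi$. At the vectors above, its norm $\|\cdot\|_{X|Y}$ is at most $C2^{-12\tau}$. By polarization, every state $\omega^\phi$ satisfies
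\begin{equation}\label{eq:allstates}
 \Cor^+(X:Y)\le C4^\kappa2^{-12\tau}.
\end{equation}

To prove (1), let $\osc(X)=\max_{\phi,\phi'}\|\omega^\phi_X-\omega^{\phi'}_X\|_1$. Choose self-adjoint contractions $M$ on $X$ and $M'$ on $Y$ such that the functions $F(\phi)=\omega^\phi(M)$ and $F'(\phi)=\omega^\phi(M')$ have oscillations $\osc(X)$ and $\osc(Y)$. There are two unit vectors between which both functions change by at least a third of their oscillation. Indeed, if neither the extremal pair of $F$ nor that of $F'$ works, one can take a suitable vector from each pair. After a change of phase, the two vectors lie on a circle $\cos\vartheta\,e+\sin\vartheta\,e'$ with $e,e'$ orthonormal.

On this circle, $F$, $F'$ and $\omega^\phi(M\otimes M')$ involve only the frequencies $0$ and $\pm2$. The Fourier coefficient of $FF'$ at frequency $4$ has modulus at least $\osc(X)\osc(Y)/144$. Since $\tau\ge\kappa$, \eqref{eq:allstates} gives $\osc(X)\osc(Y)\le C2^{-10\tau}$. We may assume that $\osc(X)\le C2^{-5\tau}$. For every set $Y'$ which is $\tau$-separated from $X$, and every unit vector $\phi$, we then have
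\[
 \|\omega^\phi_{XY'}-\psi_X\otimes\omega^\phi_{Y'}\|_{X|Y'}\le C2^{-5\tau}.
\]
Polarizing once more, the operator in the definition of blindness has norm at most $C2^\kappa2^{-5\tau}\le2^{-\tau}$.

To prove (2), let $Z$ be the set of sites at distance less than $l_\tau$ from $X$. As $l_\tau\le m^{1/4}$, we have $|Z|\le\sqrt m$. Apply $V$ to one half of a maximally entangled state. By \eqref{eq:forget}, the marginal on $Z$ and the other half is within $2^{-4m}$, in trace norm, of the product of $\psi_Z$ and the maximally mixed state. Uhlmann's theorem \cite{Uhl76} gives a contraction $A\colon\calH_{Z^c}\otimes\bbC^{2^\kappa}\to\calH_{Z^c}$ with
\[
 \|V\phi-(1_Z\otimes A)(\psi\otimes\phi)\|\le2^{\kappa/2-2m}\|\phi\|.
\]
Now apply the bound $\Cor^+(X:Z^c)\le2^{-12\tau}$ for $\psi$ to the operators $M$ and $A^*M'A$, treating $\bbC^{2^\kappa}$ as an ancilla. The operator in the definition of blindness has norm at most $2^{-12\tau}+2^{-m}\le2^{-\tau}$.
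\end{proof}

\section{States on the lattice}\label{sec:lattice}

\subsection{Finite lattices}

If $\nu$ is of order $\log m$, a site of the ring has $O(\log^2m)$ qubits, and each step along the ring reduces correlations by a power of $m$. In the plane, such a site fits into a square of side $O(\log m)$. The correlation length therefore stays bounded.

\begin{theorem}\label{thm:finite}
Let $d\ge2$. For infinitely many $L$ there are a pure state of qubits on $\{1,\dots,L\}^d$ and a number $l_0\le C(\log L)^{2/d}$ such that
\[
 \Cor^+(X:Y)\le2^{-\dist(X,Y)}\qquad\text{whenever }\dist(X,Y)\ge l_0,
\]
and $S_\infty(Q)\ge\frac34|Q|$ for every cube $Q$ whose side lies between $Cl_0$ and $L/1000$.
\end{theorem}

\begin{proof}
For large $s$, put
\[
 \nu=d(512\lambda)^2n,\qquad\beta=\lceil(n\nu)^{1/d}\rceil,\qquad L=m\beta/2,\qquad l_0=16\lambda\beta.
\]
Then $\nu\ge256\lambda\beta$, and $l_0\le C(\log L)^{2/d}$ because $n=O(s)$ and $s\le\log L$. Divide the lattice into cubic blocks of side $\beta$. Group the rows of blocks in the first coordinate direction into adjacent pairs. Each pair forms a ring of $m$ blocks, in which consecutive blocks are adjacent. Put each ring in a state given by Proposition \ref{prop:ring}, using $n\nu$ qubits of each block. Put the remaining qubits, whose proportion tends to zero, in the state $|0\rangle$.

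Let $l=\dist(X,Y)\ge l_0$. On each ring, the blocks meeting $X$ and the blocks meeting $Y$ are at ring distance at least $l/2\beta\ge8\lambda$. By subadditivity,
\[
 \Cor^+(X:Y)\le m^d\,2^{-\nu l/128\lambda\beta}.
\]
Half of the exponent $\nu l/128\lambda\beta$ is at least $l$, and it is also at least $\nu/16\ge d\log m$. This proves the first claim.

Given $Q$, keep the blocks contained in $Q$, and discard $\lambda$ blocks at both ends of each row. On every ring the remaining set satisfies the hypotheses of Proposition \ref{prop:ring}(2). For large $C$ and $s$, the ring qubits in these blocks make up at least $99\%$ of $Q$. Hence $S_\infty(Q)\ge(0.8\cdot0.99-0.01)|Q|\ge\frac34|Q|$.
\end{proof}

On a ring, exponential decay of correlations yields approximations by matrix product states of polynomial bond dimension \cite[Corollary 3]{BH15}. The states above have no such description.

\begin{corollary}
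For $d=2$, every normalized projected entangled pair state with overlap at least $\frac12$ with the state of Theorem \ref{thm:finite} has bond dimension $2^{\Omega(L)}$.
\end{corollary}

\begin{proof}
Let $Q$ be a square of side $R=\lfloor L/1000\rfloor$. A state of bond dimension $D$ has Schmidt rank at most $D^{4R}$ across the boundary of $Q$. The squared overlap is therefore at most $D^{4R}2^{-3R^2/4}$.
\end{proof}

\subsection{The infinite lattice}

We now encode every site of a long ring in a much shorter ring, placed at a right angle to it, and iterate. Small regions are then blind to the long rings.

\begin{theorem}\label{thm:infinite}
There is a pure state of qubits on $\bbZ^2$ such that, for all nonempty finite sets $X$ and $Y$,
\[
 \Cor(X:Y)\le2^{-\dist(X,Y)}\qquad\text{whenever }\dist(X,Y)\ge C\,2^{C\sqrt{\log|X|}},
\]
and such that there are squares $Q$ of arbitrarily large side $R$ with $S_\infty(Q)\ge R^2\,2^{-C\sqrt{\log R}}$.
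\end{theorem}

Since $\Cor$ is symmetric and at most two, this implies Theorem \ref{thm:B}.

\begin{construction}\label{con:cells}
Fix a large $s_1$ and put $s_{k+1}=s_k^2$. Let $m_k$ and $n_k$ be the values of $m$ and $n$ for $s=s_k$. Define
\[
 \nu_k=s_k^2\beta_k,\qquad\kappa_k=n_k\nu_k,\qquad\beta_1=1,\qquad\beta_2=\kappa_1,\qquad\beta_{k+2}=m_k\beta_k.
\]
Since $\beta_{k+1}\le\kappa_1m_1\cdots m_{k-1}$, we have
\begin{equation}\label{eq:growth}
 \beta_{k+1}\le\kappa_{k+1}\le2^{C\sqrt{s_k}}\le m_k^{1/4}.
\end{equation}
Proposition \ref{prop:code}, with parameters $s_k$, $\nu_k$ and $\kappa_{k+1}$, gives a vector $\psi_k$ and an isometry $V_k$. The latter encodes $\kappa_{k+1}$ qubits in $m_k$ sites of $\kappa_k$ qubits each.

A \emph{$k$-cell} is a rectangle with sides $\beta_k$ and $\beta_{k+1}$, the first side being horizontal for odd $k$ and vertical for even $k$. It represents $\kappa_k$ qubits, which for $k=1$ are its lattice sites. A $(k+1)$-cell is a row of $m_k$ adjacent $k$-cells. We identify these with the sites of the ring in the order $0,1,-1,2,-2,\dots$, and encode the $(k+1)$-cell in them by $V_k$. The same isometry is used in all $(k+1)$-cells. The distance between two $k$-cells will mean the distance between their lower left corners. Neighbours on the ring are then at distance at most $2\beta_k$.

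For each $k$, form a \emph{patch} by stacking $(k+1)$-cells along their sides of length $\beta_{k+2}$, until they cover a square of that side. In each of these cells put the ring of $k$-cells in the state $\psi_k$, and apply the encodings $V_{k-1},\dots,V_1$. Place the patches disjointly in $\bbZ^2$, and put all other qubits in the state $|0\rangle$. The resulting state $\omega$ is a product of pure states on finite sets, so it is pure.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $R$ be the largest multiple of $\beta_k\beta_{k+1}$ not exceeding $\beta_{k+2}/1000$. By \eqref{eq:growth}, $R\ge\beta_{k+2}/2000\ge2^{s_k}$. A square $Q$ of side $R$ in a corner of the $k$th patch meets $R/\beta_{k+1}$ rings of $k$-cells, each in an interval of $R/\beta_k$ whole cells. Isometries on cells do not change the entropy. Proposition \ref{prop:ring}(2) therefore gives
\[
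 S_\infty(Q)\ge0.8\,\kappa_k\frac{R^2}{\beta_k\beta_{k+1}}\ge\frac{R^2}{\beta_{k+1}}\ge R^2\,2^{-C\sqrt{\log R}}.
\]

Now let $l=\dist(X,Y)\ge C2^{C\sqrt{\log|X|}}$, with $C$ so large that $l\ge4\kappa_1$. Let $M$ and $M'$ be contractions on $X$ and $Y$. Put
\[
 l_k=(\tfrac12+2^{-k-1})\,l,\qquad\tau_k=2kl.
\]
We undo the encodings one level at a time. At stage $k$ we have contractions $M_k$ and $M'_k$, supported on sets $X_k$ and $Y_k$ of $k$-cells, such that
\[
 |X_k|\le|X|,\qquad\dist(X_k,Y_k)\ge l_k,\qquad\tau_k\ge\kappa_k.
\]
To begin, evaluate the qubits outside the patches in the state $|0\rangle$, and let $X_1$ and $Y_1$ consist of the $1$-cells meeting $X$ and $Y$.

At stage $k$, the $k$-cells which belong to no $(k+1)$-cell are in a pure product state, and we evaluate them exactly. For a $(k+1)$-cell $a$, let $X_k(a)$ and $Y_k(a)$ be the sets of ring sites which $X_k$ and $Y_k$ occupy in $a$. Suppose that $\dist(a,a')<l_{k+1}$, where $a=a'$ is allowed. Since $a'$ is a translate of $a$, the ring distance between $X_k(a)$ and $Y_k(a')$ is at least
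\[
 \frac{l_k-l_{k+1}}{2\beta_k}=\frac{2^{-k-3}s_k^2\,l}{\nu_k}\ge\frac{768\lambda\tau_k}{\nu_k}\ge8\lambda.
\]
Here we used that $s_1$ is large and that $\tau_k\ge\kappa_k\ge\nu_k$. So these two sets are $\tau_k$-separated.

Suppose first that $\tau_k\ge\kappa_{k+1}$. Let $X_{k+1}$ consist of the cells $a$ for which $X_k(a)$ is not $\tau_k$-blind. The empty set is blind, so $|X_{k+1}|\le|X|$. Let $Y_{k+1}$ consist of all $(k+1)$-cells at distance at least $l_{k+1}$ from $X_{k+1}$. By Proposition \ref{prop:code}(1), $Y_k(a')$ is $\tau_k$-blind for every $a'\notin Y_{k+1}$.

We now treat the cells one at a time, regarding the others as ancillas. In each cell we replace $V_k^*(M_k\otimes M'_k)V_k$ by
\[
 \begin{cases}
  V_k^*M_kV_k\otimes\psi_k(M'_k)&\text{in a cell of }X_{k+1},\\
  \psi_k(M_k)\otimes V_k^*M'_kV_k&\text{in a cell of }Y_{k+1},\\
  \psi_k(M_k)\otimes\psi_k(M'_k)&\text{otherwise.}
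 \end{cases}
\]
Each replacement gives another product of two contractions, with an error of at most $2\cdot2^{-\tau_k}$. In the third case we use blindness twice. There is no error in a cell of $Y_{k+1}$ which does not meet $X_k$, so at most $9l^2|X|$ cells contribute. This defines $M_{k+1}$ and $M'_{k+1}$.

Eventually we reach a stage with $\tau_k<\kappa_{k+1}$. If $|X|>m_k^{1/8}$, then $s_k\le8\log|X|$, and \eqref{eq:growth} contradicts our assumption on $l$ for large $C$. So $|X|\le m_k^{1/8}$, and every $X_k(a)$ is $\tau_k$-blind by Proposition \ref{prop:code}(2). We use the second replacement in every cell. This turns $M_k$ into a scalar, and we evaluate the other operator exactly.

The sets $X_k$ and $Y_k$ depend only on $X$ and $Y$. We have therefore found unital contractive functionals $F$ and $F'$ such that
\[
 |\omega(M\otimes M')-F(M)F'(M')|\le18l^2|X|\sum_{k\ge1}2^{-2kl}\le36l^2|X|\,2^{-2l}
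\]
for all contractions $M$ and $M'$. Applying this also with $M=1$ and with $M'=1$ gives $\Cor(X:Y)\le108l^2|X|2^{-2l}\le2^{-l}$.
\end{proof}

\end{document}
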